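# Streaming periodicity with unbounded noise

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how well a one-pass algorithm can measure the periodicity of a string when neither the period nor the amount of noise is known. Ergün et al. [APPROX-RANDOM 2010] approximate the Hamming distance to the nearest $p$-periodic string within a factor $2+\varepsilon$ in $\tilde O(\varepsilon^{-2})$ space, but they need $p$ in advance. Later algorithms, most recently that of El Ghazi and Starikovskaya [ISAAC 2025], find unknown periods, but their space grows polynomially with the number of mismatches.

We remove both restrictions. After one pass over a string of length $n$ in $\tilde O(\varepsilon^{-2})$ space, our algorithm can $(1\pm\varepsilon)$-approximate the Hamming distance between the string and its shift by $p$, for every $p\le n/2$. The space is optimal up to polylogarithmic factors, and the result extends to numerical series. The same memory gives a $(2+\varepsilon)$-approximation of the distance to the nearest $p$-periodic string for every $p\le n/2$. For this second task, we prove that any constant factor below $3/2$ requires $\Omega(n^{1/3})$ bits.

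## 1 Introduction

A string $T$ of length $n$ has period $p$ if $T[i]=T[i+p]$ whenever both sides are defined. Measured data is seldom exactly periodic, and there are two standard ways to say how close it comes:

* the *self-distance* $H(p)$ is the number of positions $i\le n-p$ with $T[i]\ne T[i+p]$;
* the *distance to periodicity* $D(p)$ is the least number of substitutions that gives $T$ period $p$.

Ergün, Jowhari, and Sağlam [9] showed that an exact period $p\le n/2$ can be found in one pass with polylogarithmic space. For noisy strings, they approximated $D(p)$ within a factor $2+\varepsilon$ in $\tilde O(\varepsilon^{-2})$ space. (Throughout, $\tilde O$ hides factors polylogarithmic in $n$, and space is counted in bits.) That algorithm must be told $p$ before the stream starts, so it can evaluate a period but cannot discover one.

To discover periods, Ergün, Grigorescu, Sadeqi Azer, and Zhou [8] fixed a bound $k$ and asked for all $p\le n/2$ with $H(p)\le k$. El Ghazi and Starikovskaya [7] solved this problem in $\tilde O(k^2)$ space and also treated wildcards and edits. However, the exact problem requires $\Omega(k)$ bits [8]. If one character in a hundred is corrupted, no solution to it can use sublinear space.

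Small-space algorithms have thus needed either a known period or a small amount of noise.

**Our results.** We show that neither assumption is necessary. One pass and $\tilde O(\varepsilon^{-2})$ space suffice to approximate all the values $H(1),\dots,H(\lfloor n/2\rfloor)$ within a factor $1\pm\varepsilon$ (Theorem 2.1). The error is relative for each shift separately, whether that shift has three mismatches or $n/3$. In particular, polylogarithmic space suffices to find a near-best period in any range of candidates. It also suffices to separate $H(p)\le k$ from $H(p)>1.01k$ for every $k$. Setting $\varepsilon=1/(5k)$ recovers the space bound $\tilde O(k^2)$ of [7] for listing the $k$-mismatch periods.

Next, we match the approximation factor and the space bound of [9] for $D(p)$, with $p$ chosen *after* the stream has ended (Theorem 2.4). For the least-squares distance to periodicity of a numerical series, we obtain a factor $1\pm\varepsilon$.

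Finally, we show that $D(p)$ is harder than $H(p)$. When $p$ is not known in advance, approximating $D(p)$ within a constant factor below $3/2$ requires $\Omega(n^{1/3})$ bits, even for binary strings (Theorem 2.5).

Our algorithms optimize space only. They spend polynomial time per character, which is much slower than [7]. We leave open whether this can be made polylogarithmic, and where between $3/2$ and $2$ the threshold for $D(p)$ lies.

**Related work.** Crouch and McGregor [6] gave linear sketches for the least-squares distance to periodicity for a given $p$. They also brought the sampling of Fourier coefficients to streaming periodicity, and our sketch builds on that idea. Approximate periods were studied through sketches of time series in [14] and through property testing in [10].

For neighbouring problems with many shifts and relative error, the published bounds we know of are polynomial. For constant $\varepsilon$, cyclic shifts have sketches of size $\tilde O(\sqrt n)$ [6, 13]. Approximate Hamming matching of a pattern of length $m$ takes $\tilde O(\sqrt m)$ space [3, 18], and Uznański [20] recently obtained $m^{2/5+o(1)}$ when the pattern can be preprocessed.

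Two ideas from exact matching reappear below. We filter candidates by growing prefixes, as Porat and Porat do [17]. We also describe many approximate periods by $O(\log n)$ of them, as Clifford, Kociumaka, and Porat do [5]. They use greatest common divisors, whereas we use dissociated sets, a standard tool of additive combinatorics [19].

## 2 Results and technical overview

The characters of $T$ arrive from left to right and have $O(\log n)$ bits each. As in [7, 8], the length $n$ is known in advance. We count all memory, including random seeds. "With high probability" (w.h.p.) means with probability at least $1-n^{-c}$ for any desired constant $c$. We assume that $n$ is large and $1/n\le\varepsilon<1/2$, since for smaller $\varepsilon$ we can store $T$.

**Notations and terminology.** Put $L=\lceil\log_2 n\rceil$. We write $[a..b]$ and $(a..b]$ for integer intervals. *Time $x$* is the moment just after $T[x]$ is read.

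We regard each character as a vector in $\mathbb Z^d$, where $d$ and the entries are bounded by $n^{O(1)}$. Each coordinate must be computable from the character in polynomial time and polylogarithmic space. All norms are Euclidean.

For an interval $J$ with $J,J+p\subseteq[1..n]$, let $\Delta(J,p)$ be the vector with entry $T[i+p]-T[i]$ at each $i\in J$ and zero elsewhere. We call the positions of $J$ its *sources*. For an interval $S$, put
$$\Delta_S(p)=\Delta(S\cap(S-p),p),\qquad \delta_S(p)=\|\Delta_S(p)\|.$$
When $S=(0..x]$, we write $\Delta_x(p)$ and $\delta_x(p)$.

If letters are encoded as distinct standard basis vectors, then $\delta_n(p)^2=2H(p)$. For integer series, the unary encoding makes $\delta_n(p)^2$ the $\ell_1$ distance, and the identity encoding makes it the squared $\ell_2$ distance.

### 2.1 Self-distances

**Theorem 2.1.** *There is a one-pass algorithm using $\tilde O(\varepsilon^{-2})$ space that, after reading $T$, returns a $(1\pm\varepsilon)$-approximation of $\delta_n(p)^2$ for any requested $p\le n/2$. In particular, it approximates $H(p)$. W.h.p., all answers are correct simultaneously. Each character and each request take polynomial time.*

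The space is optimal up to polylogarithmic factors for $\varepsilon\ge n^{-1/2}$. Indeed, $H(n/2)$ is the distance between the two halves of $T$, and approximating it needs $\Omega(\varepsilon^{-2})$ bits [22]. Without the restriction on $p$, even exact periods require $\Omega(n)$ bits [8, 9].

Sampling Fourier coefficients can compare two vectors at all shifts, but its error is proportional to their squared norms. Applied to $T$ itself, it says nothing about a shift with few mismatches. We therefore apply it to *differences* $\Delta(J,\lambda)$ of small norm. We show that polylogarithmically many differences suffice to rebuild $\Delta_n(p)$ for every $p$. The main difficulty is that each difference must be selected before the stream has passed it.

#### 2.1.1 Preliminaries: Links and expansions

A *link* is a vector $\Delta(J,\lambda)$ with $\lambda\ge1$. It is *recorded* if we hold $J$, $\lambda$, and its image under a fixed linear sketch $\mathsf{sk}$.

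By linearity, we can record $\Delta(J,\lambda)$ under two conditions:

* We know $J$ and $\lambda$ when $T[\min J+\lambda]$ arrives. This lets us accumulate the contribution of the terms $T[i+\lambda]$.
* We have saved the *prefix sketches* $\mathsf{sk}(T[1..x])$ at the two ends of $J$. Their difference is the contribution of the terms $T[i]$.

We maintain the current prefix sketch at all times.

An *expansion* of a vector $V$ writes $V$ as a sum of terms supported in $[1..n]$. Each term is obtained from a recorded link by restricting it to an interval, translating it, and possibly changing its sign. The *size* of the expansion is its number of terms.

The sketch provides an estimate $\nu(X)$ of the norm of each link $X$. The *weight* of an expansion is the sum of $\nu(X)$ over its terms, where $X$ is the whole link behind the term.

**Lemma 2.2.** *Let $n^{-O(1)}\le\eta<1$ and $r=\tilde O(1)$. There is a random linear sketch of $\tilde O(\eta^{-2})$ bits such that, for each fixed $T$, the following hold w.h.p.*

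1. *For every link $X$, its sketch yields $\nu(X)$ with $\|X\|\le\nu(X)\le2\|X\|$.*
2. *Every expansion of a vector $V$ of size at most $r$ and weight $W$ yields an estimate of $\|V\|^2$ with additive error at most $\eta W^2$.*

*Updates and estimates take polynomial time and $\tilde O(\eta^{-2})$ space.*

The proof is in Appendix A. The lemma covers all possible links and expansions at once, so the algorithm may choose them adaptively. From now on we condition on its conclusion, and the rest of the analysis is deterministic.

We build expansions from *walks*. For example, the walk $i\to i+q\to i+p$ for $i\in J$ stands for the identity
$$T[i+p]-T[i]=(T[i+q]-T[i])+(T[i+p]-T[i+q]).$$
Steps may go in either direction. If each step is a translated restriction, up to sign, of a vector whose expansion we know, we obtain an expansion of $\Delta(J,p)$. Sizes and weights add up. Likewise, $\|\Delta(J,p)\|$ is at most the sum of the norms of the steps.

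In Section 3, we prove the following theorem.

**Theorem 2.3.** *There is $\Gamma=\tilde O(1)$ such that the following holds for all $\eta\le\Gamma^{-2}$ and $1/2\le\kappa\le n^{O(1)}$. A one-pass algorithm stores $\tilde O(1)$ sketches and $\tilde O(1)$ further bits. Given $p\le n/2$ after the stream, it either fails or returns an expansion of $\Delta_n(p)$ of size at most $\Gamma$ and weight at most $\Gamma\kappa$. It does not fail if $\delta_n(p)\le\kappa$. Each character and each request take polynomial time.*

#### 2.1.2 Proof of Theorem 2.1

Run Theorem 2.3 with $\eta=\varepsilon/(4\Gamma^2)$ for the $O(L)$ thresholds $\kappa=\frac12,1,2,\dots,n^{O(1)}$. Given $p$, use the smallest threshold that does not fail. It is at most $\max\{2\delta_n(p),\frac12\}$, so Lemma 2.2 estimates $\delta_n(p)^2$ within $\varepsilon\max\{\delta_n(p)^2,1\}$. Since $\delta_n(p)^2$ is an integer, it remains to replace estimates below $1/2$ by zero. ∎

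### 2.2 Distance to periodicity

Let $D_2(p)$ be the least squared Euclidean distance between $T$ and a sequence of real vectors with period $p$.

**Theorem 2.4.** *After one pass over $T$, w.h.p. and for every $p\le n/2$, one can compute:*

1. *a value between $D(p)$ and $(2+\varepsilon)D(p)$, using $\tilde O(\varepsilon^{-2})$ space;*
2. *a $(1\pm\varepsilon)$-approximation of $D_2(p)$, using $\tilde O(\varepsilon^{-4})$ space.*

*Proof.* We first obtain expansions for all multiples of $p$, including those above $n/2$. Let $g$ be the largest multiple of $p$ not exceeding $n/2$. A multiple $jp<n$ satisfies $jp<2g+2p$, hence $jp\le 2g+p\le3g$. It is therefore a sum of at most three multiples of $p$, each at most $n/2$.

Take the smallest threshold $\kappa$ at which no multiple of $p$ up to $n/2$ fails. A walk of at most three steps then expands every $\Delta_n(jp)$ with weight at most $3\Gamma\kappa$.

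Put $s=\lfloor n/p\rfloor$. Every residue class modulo $p$ has $s$ or $s+1$ positions.

*Part 1.* Consider a class of $c$ positions that needs $t$ substitutions to become constant. Every letter in it differs from at least $t$ others. Every unequal pair contains one of the $t$ substituted positions. The class thus has between $ct/2$ and $(c-1)t$ unequal pairs. Summing over the classes gives
$$D(p)\le\frac2s\sum_{j\ge1,\ jp<n}H(jp)\le2D(p).$$
Moreover, $H(jp)\le2D(p)$ for all $j$, so $\kappa^2=O(\max\{D(p),1\})$. The sum has at most $s$ terms. We can therefore estimate the middle expression within $O(\eta\Gamma^2)\max\{D(p),1\}$. Choose $\eta$ to be a small constant times $\varepsilon/\Gamma^2$, replace estimates below $1/2$ by zero, and rescale by a factor $1+O(\eta\Gamma^2)$.

*Part 2.* By the variance identity, $D_2(p)$ is the sum of $\|T[i]-T[i']\|^2/c$ over all unordered pairs in a common class, where $c$ is the size of that class. Also, $\delta_n(jp)^2\le4D_2(p)$, and $D_2(p)$ is either zero or at least $1/2$.

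If $s\ge4/\varepsilon$, replace $c$ by $s$ and proceed as in Part 1. This changes the sum by a factor of at most $1+\varepsilon/4$. Otherwise, split the sources of each $\Delta_n(jp)$ into $O(s)$ intervals on which $c$ is constant, and estimate each restriction separately. The total error is $O(s\eta\Gamma^2)\max\{D_2(p),1\}$. Taking $\eta$ to be a small constant times $\varepsilon^2/\Gamma^2$, and replacing estimates below $1/5$ by zero, completes the proof. ∎

The factor in Part 1 cannot be improved to $1+\varepsilon$. We prove the following in Section 4.

**Theorem 2.5.** *Fix $0<\gamma<1/2$. Suppose that a one-pass algorithm reads $T\in\{0,1\}^n$, then receives $p\le n/2$, and with probability at least $2/3$ returns a value between $D(p)$ and $(3/2-\gamma)D(p)$. Then it uses $\Omega(n^{1/3})$ bits.*

## 3 Proof of Theorem 2.3

We start with three combinatorial tools. We then outline the algorithm and treat short and long shifts in turn.

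### 3.1 Tools for approximate periods

A *signed sum* of a set is a linear combination of its elements with coefficients in $\{-1,0,1\}$. A set is *dissociated* if no nontrivial signed sum vanishes. A dissociated subset of $[1..n]$ with $m$ elements has $2^m\le mn+1$ distinct subset sums, so $m<2L$.

A *basis* of $C\subseteq[1..n]$ is an inclusion-maximal dissociated subset of $C$. Every element of $C$ is a signed sum of the basis. Given a membership test for $C$, we can find a basis greedily, and find these signed sums, in polynomial time and $\tilde O(1)$ space.

In the next three lemmas, $w\ge4$ is a power of two.

**Lemma 3.1.** *Let $|S|\ge w$, and let $q\in[1..w/4]$ be a signed sum of $\Lambda\subseteq[1..w/4]$. Then $\Delta_S(q)$ can be expanded in the links $\Delta_S(\lambda)$, $\lambda\in\Lambda$, using each at most twice. In particular, $\delta_S(q)\le2\sum_{\lambda\in\Lambda}\delta_S(\lambda)$.*

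*Proof.* Order the summands as follows. While both signs remain, take a negative summand if the current sum is at least $w/4$, and a positive one otherwise. Once only one sign remains, the sums move monotonically to $q$. All partial sums therefore lie in $[0..w/2]$.

For sources $i\le\max S-w/2$, this gives a walk from $i$ to $i+q$ inside $S$. For the other sources, use the reverse order. Its partial sums lie in $[q-w/2..q]$, so this walk also stays inside $S$. ∎

The second lemma says that approximate periods can break down only a few times.

**Lemma 3.2.** *Let $S_1,\dots,S_m$ be intervals of length at least $w$, and let $q_1,\dots,q_m\in[1..w/4]$. Suppose that $\delta_{S_i}(q_i)>4L\theta$ for all $i$, and $\delta_{S_i}(q_j)\le\theta$ for all $j>i$. Then $m<2L$.*

*Proof.* The $q_i$ are distinct. If $m\ge2L$, a nontrivial signed sum of $q_1,\dots,q_{2L}$ vanishes. Let $i$ be the smallest index occurring in it. Then $q_i$ is a signed sum of fewer than $2L$ later elements. Lemma 3.1 gives $\delta_{S_i}(q_i)\le4L\theta$, a contradiction. ∎

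The third lemma says that one good shift prevents comparable shifts from deteriorating suddenly.

**Lemma 3.3.** *Let $q\in(w/8..w/4]$ and $\lambda\in[1..w/4]$. Let $S\subseteq U$ be intervals with $|S|\ge w$ and $|U|\le tw$, where $t$ is an integer. Then*
$$\delta_U(\lambda)\le9t\bigl(\delta_S(\lambda)+16t\,\delta_U(q)\bigr).$$

*Proof.* Choose an interval $J$ of length $q$ with $J,J+\lambda\subseteq S$. The sources of $\Delta_U(\lambda)$ are covered by at most $9t$ translates $J-jq$ with $|j|\le8t$. For a source $i\in J-jq$, walk
$$i\to i+jq\to i+jq+\lambda\to i+\lambda.$$
The first and last parts each consist of $|j|$ steps of length $q$ inside $U$. The middle step lies inside $S$. Now sum over the translates. ∎

### 3.2 Structure of the algorithm

For a power of two $w$, a *$w$-point* is an integer congruent to $n$ modulo $w$.

Section 3.3 handles shifts that are shorter than the current prefix by a logarithmic factor. Such a shift repeats many times, which leaves room to learn a basis first and sketch it afterwards. This procedure answers all requests with $p=O(n/L)$, and it also works on prefixes of $T$.

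A long shift may repeat only twice, so Section 3.4 treats it differently. We cut $T$ into $\tilde O(1)$ pieces such that short approximate periods survive across each piece. On one piece, a single link then represents a whole block of nearby long shifts. The differences between shifts in a block are short, and Section 3.3 supplies their expansions.

All quantities $\Gamma_0,\Gamma_1,\Gamma_2,\Gamma$ below are polylogarithmic in $n$ and independent of $\eta$ and $\kappa$. We take $\Gamma$ large enough that $\eta\le\Gamma^{-2}$ implies every upper bound on $\eta$ that we use.

### 3.3 The algorithm for short shifts

**Proposition 3.4.** *There are $\rho=O(L)$ and $\Gamma_0=\tilde O(1)$ with the following property. For each threshold $\kappa$ and each power of two $w\ge4$, there is a streaming procedure storing $\tilde O(1)$ sketches. At every $w$-point $x\ge\rho w$, given $q\in(w/8..w/4]$, it either fails or returns an expansion of $\Delta_x(q)$ of size $\tilde O(1)$ and weight at most $\Gamma_0\kappa$. It does not fail if $\delta_x(q)\le\kappa$.*

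*Proof.* Let $x_0<x_1<\cdots$ be the nonnegative $w$-points, and call the intervals $(x_{j-1}..x_j]$ *cells*. Put $K=16L\kappa$, and assume $\eta\le10^{-9}L^{-4}$.

The procedure runs in *epochs*. Epoch $e$ starts at a $w$-point $t_e$ with a candidate set $C_e$ and a basis $\Lambda_e$ of $C_e$. Initially, $t_1=x_0$ and $C_1=(w/8..w/4]$.

At each later $w$-point $z$, we have recorded the links $\Delta_{(t_e..z]}(\lambda)$ for $\lambda\in\Lambda_e$. If $\nu$ exceeds $K$ on one of them, the epoch ends. We then put $t_{e+1}=z$ and $S_e=(t_e..z]$, and let $M_e$ be the largest value of $\nu$ on these links.

By Lemma 3.1, each $q\in C_e$ has an expansion of $\Delta_{S_e}(q)$ of weight at most $4LM_e$. Let $C_{e+1}$ consist of those $q\in C_e$ for which the estimate of $\delta_{S_e}(q)^2$ is at most $\kappa^2+\eta(4LM_e)^2$. Every candidate with $\delta_{S_e}(q)\le\kappa$ survives, and
$$\delta_{S_e}(q)\le\kappa+6L\sqrt\eta\,M_e\qquad\text{for all }q\in C_{e+1}.\tag{1}$$
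We keep the links on $S_e$, which represent $C_{e+1}$ implicitly. We also continue them for one more cell, recording $\Delta_{S_e^+}(\lambda)$ for $S_e^+=(t_e..t_{e+1}+w]$.

Let $m=O(L)$ be the bound established in the next paragraph. If no candidate remains, or if more than $m+2L$ epochs end, the procedure stops and fails from then on. This guarantees the space bound.

**Number of epochs.** Fix a $w$-point $x\ge\rho w$ and a shift $q^*\in(w/8..w/4]$ with $\delta_x(q^*)\le\kappa$. We consider the execution up to time $x$, during which $q^*$ remains a candidate. For consecutive cells $S,S'$ and any $\lambda\le w/4$, Lemma 3.3 gives
$$\delta_{S\cup S'}(\lambda)\le18\,\delta_S(\lambda)+576\kappa.\tag{2}$$

Suppose that an ended epoch has at least two cells. Its links had norm at most $K$ before the last cell. By (2),
$$M_e\le2(K+18K+576\kappa)\le110K.$$
Suppose instead that it has one cell and $e\ge2$. Applying (1) and (2) to the last cell of the previous epoch gives
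$$M_e\le1188\kappa+216L\sqrt\eta\,M_{e-1}\le75K+M_{e-1}/4.$$

Call an ended epoch *heavy* if $M_e>300K$. A heavy epoch has one cell, and if $e\ge2$, then $M_{e-1}\ge3M_e$. The heavy epochs therefore form an initial segment. As $M_1\le n^{O(1)}$, there are at most $m=O(L)$ of them, and all of them end by time $y=x_m$.

For an ended epoch that is not heavy, (1) gives $\delta_{S_e}(q)\le2\kappa$ for all $q\in C_{e+1}$. On the other hand, some $\lambda_e\in\Lambda_e$ has $\delta_{S_e}(\lambda_e)>K/2=8L\kappa$. All later $\lambda_{e'}$ belong to $C_{e+1}$. By Lemma 3.2 with $\theta=2\kappa$, there are fewer than $2L$ such epochs. Hence the procedure does not stop by time $x$.

**Sources after $y$.** These sources lie in epochs that are not heavy. For each ended epoch of this kind, expand $q^*$ on $S_e^+\cap(0..x]$ by Lemma 3.1 and restrict to the sources in $S_e$. Its links have norm $O(K)$ by (2). Treat the current epoch in the same way, using its links on $(t_e..x]$. This expands $\Delta((y..x-q^*],q^*)$ with size $O(L^2)$ and weight $O(L^2K)$.

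**Sources up to $y$.** These sources may have passed before a useful basis was known. We record one additional link that carries them forward.

At time $y+w$, choose any $\lambda$ in the basis of the epoch containing the cell $(y..y+w]$. On that cell, $\lambda$ has norm at most $300K$. Let $h$ be the smallest multiple of $\lambda$ with $h\ge y+w$, and record $\Delta((0..y+w],h)$. This is possible because $T[1+h]$ has not yet arrived.

The link is complete before time $\rho w$, where $\rho=2m+5$. Lemma 3.3 bounds the norm of $\lambda$ on $(0..y+w+h]$ by $\tilde O(\kappa)$. Since $h/\lambda=O(L)$, the link has norm $\tilde O(\kappa)$. For $i\le y$, use the walk
$$i\to i+h\to i+h+q^*\to i+q^*.$$
The new link covers the outer steps. The middle step has its source after $y$.

The same construction gives a valid expansion for every surviving candidate. We return it if its weight is at most $\Gamma_0\kappa$, where $\Gamma_0$ is the bound just obtained for $q^*$, and fail otherwise. ∎

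We run this procedure for all $w$ and all thresholds $\frac12,1,2,\dots,n^{O(1)}$. For a $w$-point $x\ge\rho w$, the *snapshot* $(x,w)$ is a copy, taken at time $x$, of all instances with cell length at most $w$. It consists of $\tilde O(1)$ sketches. Choosing the smallest threshold that does not fail, as in Section 2.1.2, gives the following.

**Corollary 3.5.** *For each $q\in[0..w/4]$, the snapshot $(x,w)$ yields an expansion of $\Delta_x(q)$ of size $\tilde O(1)$ and weight at most $2\Gamma_0\max\{\delta_x(q),1\}$. It also yields a value $\tilde\delta_x(q)$ between $\delta_x(q)$ and $2\delta_x(q)$.*

### 3.4 The algorithm for long shifts

Fix the threshold $\kappa$ of Theorem 2.3, and put $K'=64L\kappa$. Let $w_0$ be the largest power of two with $\rho w_0\le n$, and define
$$p_0=w_0/4,\qquad w_{\max}=p_0/2^{10}.$$
The snapshot $(n,w_0)$ handles all $p\le p_0$. It remains to handle $p\in(p_0..n/2]$.

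#### 3.4.1 Cutting the string into pieces

Let $w\in[8..w_{\max}]$ be a power of two, and let $x\in[\rho w..n-6w]$ be a $w$-point. We call $(x,w)$ a *mark* if some $q\in[1..w/4]$ satisfies
$$\tilde\delta_x(q)\le8\kappa\quad\text{and}\quad\tilde\delta_{x+6w}(q)>K'.$$
Such a $q$ has $\delta_x(q)\le8\kappa$ and $\delta_{x+6w}(q)>32L\kappa$. Apply Lemma 3.2 to every sixth mark of scale $w$, with the intervals $(0..x+6w]$ and $\theta=8\kappa$. It shows that there are at most $12L$ marks of each scale.

A *dyadic interval* of length $w$ has the form $(x..x+w]$ for a $w$-point $x$. We call a dyadic interval of length $w\ge2$ *split* if at least one of the following holds:

* its distance from $0$ is at most $(\rho+8)w$;
* its distance from $n/2$ is at most $8w$;
* its distance from $x$ is at most $8w$ for some mark $(x,w')$ with $w'\le w$.

The parent of a split interval is split. The *pieces* are the maximal dyadic intervals in $(0..n]$ that have length at most $w_{\max}$ and are not split. They partition $(0..n]$. List them from left to right as $I_j=(v_{j-1}..v_j]$, and put
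$$w_j=|I_j|,\qquad b_j=\lfloor w_j/8\rfloor.$$

**Proposition 3.6.** *The pieces have the following properties.*

1. *There are $O(L^3)$ pieces.*
2. *The lengths of adjacent pieces differ by a factor of at most two.*
3. *Suppose $w_j\ge8$ and $v_j+3w_j\le n$. If $q\le b_j$ and $\delta_{v_{j-2}}(q)\le4\kappa$, then $\delta_{v_j+3w_j}(q)\le K'$.*

*Proof.* There are $O(n/w_{\max})=O(L)$ pieces of length $w_{\max}$. Every other piece has a split parent. There are $O(L^2)$ split intervals of each length, since there are $O(L^2)$ marks. This proves (1).

Suppose that a piece of length $w$ has a neighbour of length at least $4w$. Its parent is split, and so lies within distance $2cw$ of a relevant point, where $c\in\{8,\rho+8\}$. The neighbour lies within distance $2cw+2w\le4cw$ of the same point. It would then be split too, which proves (2).

For (3), put $x=v_{j-1}-2w_j$. Since $I_j$ is not split, $x\ge\rho w_j$ and $(x,w_j)$ is not a mark. By (2), $x\le v_{j-2}$, so $\tilde\delta_x(q)\le8\kappa$. It follows that $\delta_{x+6w_j}(q)\le K'$, and $x+6w_j=v_j+3w_j$. ∎

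Whether an interval $I$ of length $w$ is split is known by time $\max I+14w$. Applying this to $I_j$ and its parent, we recognize $I_j$ as a piece by time $v_j+29w_j$.

For every scale, we buffer the prefix sketches and snapshots at the last $O(1)$ points of that scale. When $I_j$ is recognized, we permanently save:

* the prefix sketches at $v_j$, at $v_{j-1}-b_j$, and at $v_j+b_j$;
* the snapshot $(v_j+3w_j,w_j)$ if $b_j>0$, which we call the *snapshot of $I_j$*.

We only use pieces with $v_{j-1}\le n-p_0+w_{\max}$. For these, the saving takes place before time $n$, and also before time $p_0+v_{j-1}-b_j$.

#### 3.4.2 Main phase of the algorithm

There is one *stage* per piece. Stage $j$ *accepts* some shifts $p\in(p_0..n/2]$, and provides an expansion of $\Delta((0..v_j],p)$ for each accepted shift. We put $v_0=v_{-1}=0$, and let stages $0$ and $-1$ accept every shift with the empty expansion.

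Stage $j$ divides the shifts into *blocks* of $b_j+1$ consecutive integers, the last block possibly being shorter. A block $B$ with smallest element $\beta$ is processed in two steps. Steps scheduled after time $n$ are omitted, and simultaneous steps run in order of stage.

**Step 1, at time $s_j(B)=\beta+v_{j-1}-b_j$.** Let the *anchor* $a$ be the smallest element of $B$ accepted at stage $j-2$. Start recording the link
$$\Delta\bigl((v_{j-1}-b_j..v_j+b_j],\,a\bigr).$$
The first shifted character needed for this link is still to come.

**Step 2, at time $t_j(B)=\beta+v_j+2b_j$.** The anchor's link is now complete. Let the *leader* $h$ be the smallest element of $B$ accepted at stage $j-1$, and copy its expansion together with the sketches it uses. For $p\in B$ with $p\ge\max\{a,h\}$, expand $\Delta((0..v_j],p)$ as follows:

* For $i\le v_{j-1}-(p-h)$, walk $i\to i+(p-h)\to i+p$. The leader's expansion covers the second step.
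* For the remaining $i\le v_j$, walk $i\to i+(p-a)\to i+p$. The anchor's link covers the second step.

In both cases, the first step has length at most $b_j$. It is either trivial or covered by the snapshot of $I_j$.

Define $\Gamma_1$ by $\Gamma_1\kappa=4\Gamma_0K'+2(K'+\kappa)$. We accept $p$ if both of the following hold:

* the terms added to the leader's expansion have total weight at most $\Gamma_1\kappa$;
* the estimated squared norm of the resulting vector is at most $2\kappa^2$.

If the anchor or the leader does not exist, nothing in $B$ is accepted.

The accepted shifts are not stored individually. We store a *record* of the block, consisting of $a$, $h$, the anchor's link, and the leader's expansion. The decision and the expansion for any $p\in B$ can be recomputed from this record and the snapshot of $I_j$. We discard the record at time $\beta+v_j+8w_j$.

**The schedule is feasible.** Let $p\in B$, so that $p\le\beta+b_j$. Proposition 3.6(2) gives $2b_j+2b_{j-2}\le w_{j-1}$ and $2b_{j-1}\le w_j$. Stage $j-2$ therefore decides on $p$ by time
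$$p+v_{j-2}+2b_{j-2}\le s_j(B),$$
and stage $j-1$ decides on $p$ by time
$$p+v_{j-1}+2b_{j-1}\le t_j(B).$$
Conversely, stages $j+1$ and $j+2$ consult the record of $B$ no later than time $\beta+b_j+v_{j+1}+2b_{j+1}\le\beta+v_j+3w_j$, when it still exists.

**Accepted shifts have small norm.** Each stage uses the leader's expansion only once. It adds $\tilde O(1)$ terms of total weight at most $\Gamma_1\kappa$. By Proposition 3.6(1), every accepted expansion has size $\tilde O(1)$ and weight at most $\Gamma_2\kappa$, where $\Gamma_2=O(L^3\Gamma_1)$. For $\eta\le\Gamma_2^{-2}$, the estimate in Step 2 has error at most $\kappa^2$. Thus
$$\|\Delta((0..v_j],p)\|\le2\kappa\qquad\text{if stage }j\text{ accepts }p.\tag{3}$$

If stage $j$ accepts both $p'$ and $p$, with $p'\le p$, then the walk $i\to i+p\to i+(p-p')$ and (3) give
$$\delta_{v_j}(p-p')\le4\kappa.\tag{4}$$

**Proposition 3.7.** *Suppose $\delta_n(p)\le\kappa$, and let $B$ be the block of $p$ at stage $j$.*

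1. *If $s_j(B)\le n$, then $B$ has an anchor $a\le p$, and $\delta_{v_j+3w_j}(p-a)\le K'$.*
2. *If $t_j(B)\le n$, then stage $j$ accepts $p$.*

*Proof.* We use induction on $j$. In (1), stage $j-2$ has accepted $p$, so the anchor exists and $a\le p$. If $b_j=0$, then $a=p$ and the bound is trivial. Otherwise, it follows from (4) and Proposition 3.6(3).

In (2), stage $j-1$ has also accepted $p$, so the leader satisfies $h\le p$. The same argument gives $\delta_{v_j+3w_j}(p-h)\le K'$. By Corollary 3.5, the two expansions taken from the snapshot have total weight at most $4\Gamma_0K'$.

To bound the anchor's link, put $q=p-a$ and use the walk $i\to i-q\to i+a$. It stays inside $[1..n]$, because $v_{j-1}\ge2b_j$ and the link is complete. Its first step has norm at most $K'$, and its second step, of length $p$, has norm at most $\kappa$. The link therefore has weight at most $2(K'+\kappa)$.

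The weight test is passed. The true squared norm is at most $\kappa^2$, so the estimate is at most $2\kappa^2$ and $p$ is accepted. ∎

#### 3.4.3 The last sources

The stages stop at piece boundaries, whereas the sources of $\Delta_n(p)$ end at $n-p$. We cannot save a prefix sketch at $n-p$ for every candidate. Instead, we save one for the anchor that represents $p$ at time $n-p$. At that time, the shift $p$ is being tested near source $n-2p$.

For the $O(1)$ shifts $p>n/2-8$, we simply record $\Delta_n(p)$ from the start.

Call a block of stage $f$ *terminal* if it contains some $p'$ with $n-2p'\in I_f$. Each stage has $O(1)$ terminal blocks. Consider one of them, $B$, with smallest element $\beta$ and anchor $a$. Since $v_{f-1}<n-2\beta$, its anchor is selected at time
$$s_f(B)<n-\beta-b_f\le n-a.$$
We can thus save the prefix sketch at $n-a$. We then record
$$\Delta((u..n-a],a)\quad\text{for every piece boundary }u\text{ with }n-a-4w_{\max}\le u<n-a.\tag{5}$$
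The shifted characters of these links arrive after time $n-4w_{\max}$. By then, $a$, the boundaries $u$, and their prefix sketches are known, because $a>p_0=2^{10}w_{\max}$. There are $\tilde O(1)$ such links in total, and we keep them with their anchors.

Now consider a request $p=n/2-\ell$ with $\ell\ge8$ and $p>p_0$. Assume first that $\delta_n(p)\le\kappa$. Define $e$ and $f$ by $n-p\in I_e$ and $n-2p\in I_f$, and put $u=v_{e-2}$.

Stage $e-2$ decides on $p$ by time $p+v_{e-1}<n$, and accepts it by Proposition 3.7. The record is still present at time $n$. Indeed, if $\beta$ is the smallest element of that block, then $n\le p+v_e\le\beta+u+7w_{e-2}$. We therefore have an expansion $E$ of $\Delta((0..u],p)$.

The block of $p$ at stage $f$ is terminal. By Proposition 3.7, it has an anchor $a\le p$, and $q=p-a\le b_f$ satisfies $\delta_{v_f+3w_f}(q)\le K'$.

We need three inequalities. The splitting rule at $n/2$ gives $w_e\le\ell/8$, and the rule at $0$ gives $b_f\le\ell$. Also, $u\ge n-p-3w_e$. Together with $p>2^{10}w_{\max}$, these imply
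$$u\ge p+q,\qquad u\ge n-2p+q,\qquad n-a-4w_{\max}\le u<n-a.\tag{6}$$

For $i\in(p..n-p]$, consider the walk
$$i\to i-p\to i-p+q\to i+q.$$
Its outer steps have length $p$ and sources at most $n-2p+q\le u$, so $E$ covers them. Its middle step ends at a position at most $n-2p+q\le v_f+b_f$, so it is trivial or covered by the snapshot of $I_f$. We obtain an expansion of $\Delta((p..n-p],q)$, and this vector has norm at most $2\kappa+K'$.

By (6), the link $\Delta((u..n-a],a)$ is among those in (5). For each of its sources $i$, we have $i-q\in(p..n-p]$. The walk $i\to i-q\to i+a$ therefore bounds its norm by $3\kappa+K'$.

Finally, for $i\in(u..n-p]$, use the walk $i\to i+q\to i+p$. We have just expanded the first step, and the link covers the second. Adding $E$ gives an expansion of $\Delta_n(p)$ of size $\tilde O(1)$ and weight at most
$$3\Gamma_2\kappa+2\Gamma_0K'+2(3\kappa+K')\le\Gamma\kappa.$$

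For an arbitrary request, we attempt the same construction. We fail if an ingredient is missing, if $a>p$, or if the weight exceeds $\Gamma\kappa$. Any expansion that we return is a valid identity.

**Complexity.** There are $\tilde O(1)$ short-shift instances, pieces, saved snapshots, and links in (5). A record of stage $j$ exists for $O(w_j)$ time steps, and consecutive blocks start $b_j+1>w_j/8$ apart. Hence each stage holds $O(1)$ records at any time, each containing $\tilde O(1)$ sketches. All decisions are made by enumerating shifts and signed sums and applying Lemma 2.2, which takes polynomial time. Theorem 2.3 follows. ∎

## 4 Proof of Theorem 2.5

Four bits with a prescribed parity are pairwise independent, yet the parity determines how far they tend to be from constant. We hide such parities along an unknown period.

The resulting problem resembles Boolean hidden matching and hypermatching [11, 21] and their noisy variant [15]. Those bounds use a uniformly random matching. Here the matching is determined by the $O(\log n)$ bits of $p$, so we need a separate argument. We use the following consequence of hypercontractivity.

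**Fact 4.1** (level-$k$ inequality with $k=3$ [16]). *Let $X$ be uniform on a subset of $\{0,1\}^N$ of density $2^{-c}$. Write $X_e=\bigoplus_{i\in e}X_i$. Then*
$$\sum_{|e|=3}\bigl(\mathbb E(-1)^{X_e}\bigr)^2=O\bigl((1+c)^3\bigr).$$

**The distribution.** Fix a small constant $\alpha>0$ depending on $\gamma$. Put
$$m=\lfloor n/4\rfloor,\qquad t=\lfloor\alpha m\rfloor,\qquad N=3m-3t.$$
Choose independently:

* a uniform string $X\in\{0,1\}^N$;
* a uniform shift $p\in(m-t..m]$;
* a uniform bit $b$;
* a set $R\subseteq[1..N]$ containing each position independently with probability $1-\alpha$.

For $i\le m-3t$, let $e_i=\{i,i+p,i+2p\}$. These triples are disjoint subsets of $[1..N]$, and $N<i+3p\le n$. Set $T[1..N]=X$. Whenever $e_i\subseteq R$, set $T[i+3p]=X_{e_i}\oplus b$. Set all other characters to zero.

Every class modulo $p$ has at most five positions. With probability $1-o(1)$, all but $O(\alpha m)$ classes consist exactly of a triple $e_i\subseteq R$ and the position $i+3p$.

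If $b=1$, each such class needs exactly one substitution. If $b=0$, each needs none with probability $1/4$ and two with probability $3/4$, independently of the other classes. Thus, with probability $1-o(1)$,
$$D(p)=\begin{cases}(1\pm O(\alpha))\,m&\text{if }b=1,\\ (3/2\pm O(\alpha))\,m&\text{if }b=0.\end{cases}$$
For small enough $\alpha$, the algorithm determines $b$ with probability $2/3-o(1)$. By averaging, we fix its random choices while preserving this probability.

**The memory must reveal information.** Suppose that the algorithm uses $s\ge1$ bits, and let $A=A(X)$ be its memory at time $N$. Let $Y$ list the parities $X_{e_i}$ for $e_i\subseteq R$. Given $p$ and $R$, the vector $Y$ is uniform.

The output is a function of $A$, $p$, $R$, and the vector $Y$ with $b$ added to every coordinate. If $Y$ were independent of $A$, the output would be independent of $b$. Pinsker's inequality therefore bounds the success probability by $\frac12+\sqrt{\mathbb I(A;Y\mid p,R)}$, where $\mathbb I$ is mutual information. Hence
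$$\mathbb I(A;Y\mid p,R)=\Omega(1).\tag{7}$$

**A small memory reveals little.** For a triple $e$ and a set $Q$ disjoint from it, put
$$\varphi(e,Q)=1-\mathbb H(X_e\mid A,X|_Q),$$
where $\mathbb H$ is entropy and $X|_Q$ is the restriction of $X$ to $Q$.

Fix $p$ and $R$, and apply the chain rule to the coordinates of $Y$. The parities preceding $X_{e_i}$ are functions of $X|_{R\setminus e_i}$. Therefore
$$\mathbb I(A;Y)\le\sum_{i:\,e_i\subseteq R}\varphi(e_i,R\setminus e_i).$$
For any fixed triple $e$, the sets $R\cap e$ and $R\setminus e$ are independent, and $R$ misses $e$ with probability $\alpha^3$. It follows that
$$\mathbb E_R\bigl[\mathbf 1_{e\subseteq R}\,\varphi(e,R\setminus e)\bigr]\le\alpha^{-3}\,\mathbb E_R\bigl[\mathbf 1_{e\cap R=\emptyset}\,\varphi(e,R)\bigr].$$
Each triple arises for at most one of the $t$ values of $p$. Averaging over $p$ gives
$$\mathbb I(A;Y\mid p,R)\le\frac1{\alpha^3t}\,\mathbb E_R\sum_{|e|=3,\ e\cap R=\emptyset}\varphi(e,R).\tag{8}$$

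The right-hand side no longer involves $p$. Fix $R$ and condition on $X|_R$ and $A$. The remaining bits are then uniform on a set of density $2^{-c}$, where $c$ depends on the conditioning. Since $A$ takes at most $2^s$ values, $\Pr[c>s+z]\le2^{-z}$ for all $z\ge0$.

A bit $Z$ satisfies $1-\mathbb H(Z)\le(\mathbb E(-1)^Z)^2$. By Fact 4.1, the sum in (8) is at most $O(\mathbb E(1+c)^3)=O(s^3)$. Comparing with (7) yields $s^3=\Omega(\alpha^4n)$. ∎

If $p$ is given in advance, sampling a constant number of classes determines $b$ with probability at least $2/3$. The hardness of these instances comes entirely from not knowing the period.

## A Proof of Lemma 2.2

Item 1 follows from the norm sketch of [1] and a union bound over the $O(n^3)$ links. For Item 2, we apply precision sampling [2] in the Fourier domain, as suggested by [6]. We combine several precisions by the multilevel method [12] to obtain the dependence $\eta^{-2}$.

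**Fact A.1** (CountSketch [4]). *For a vector $Z$ of dimension $n^{O(1)}$, a random linear sketch with $\tilde O(\zeta^{-2})$ counters and a seed of $\tilde O(1)$ bits recovers every coordinate within $\zeta\|Z\|$ w.h.p.*

**One experiment.** For $X$ supported in $[1..n]$ and $y=(\omega,c)\in\mathbb Z_n\times[1..d]$, put
$$\widehat X(y)=n^{-1/2}\sum_jX[j]_c\,e^{2\pi\mathrm i\,\omega j/n}.$$
This map preserves norms. Translating $X$ multiplies each coordinate by a known number of modulus one.

Let $\mathcal D$ be the intervals of a balanced binary tree over $[1..n]$. Each position belongs to $O(L)$ of them, and each interval is a disjoint union of $O(L)$ of them.

Choose $t$-wise independent variables $u_y$, uniform on $\{1/M,2/M,\dots,1\}$. Here $t=\Theta(L)$ and $M=n^{O(1)}$ are sufficiently large. Define a vector $Z(X)$, linear in $X$, by
$$Z(X)_{J,y}=\widehat{X|_J}(y)/\sqrt{u_y}\qquad(J\in\mathcal D).$$
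Since $\mathbb E[1/u_y]=O(L)$, we have $\mathbb E\|Z(X)\|^2=O(L^2)\|X\|^2$. A *sketch of precision $\beta$* is the CountSketch of $Z(X)$ with $\zeta=\beta/L^3$.

Fix an expansion of $V$ whose terms use links $X_1,\dots,X_m$. Fix also a power of two $W'\ge\sum_j\|X_j\|$, so that $W'\ge\|V\|$. Put $z_y=\widehat V(y)/\sqrt{u_y}$.

Each term contributes $O(L)$ coordinates of $Z(X_j)$ to $z_y$, with known phases. When the CountSketches succeed, we therefore obtain estimates $\tilde z_y$ that are all within
$$\xi=O(\beta/L^2)\sum_j\|Z(X_j)\|$$
of the true values. Minkowski's inequality gives $\mathbb E\xi^2=O(\beta^2W'^2/L^2)$.

**An ideal estimator.** Define
$$\psi(z)=\min\{1,\max\{0,|z|/W'-1\}\},\qquad Y=\sum_y\psi(z_y).$$
For $s\ge1$, the event $|z_y|>sW'$ has probability $|\widehat V(y)|^2/(sW')^2$, up to an error of $1/M$. Integrating over $s\in[1,2]$ gives
$$\mathbb EY=\frac{\|V\|^2}{2W'^2}\pm\frac{nd}M.\tag{9}$$

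The events $|z_y|>W'/2$ have total probability at most $4$. By $t$-wise independence, the probability that at least $t$ of them occur is at most $4^t/t!$. This is smaller than any required inverse polynomial.

**A computable estimator.** Put $Y_\beta=\min\{t,\sum_y\psi(\tilde z_y)\}$. Suppose that the CountSketches succeed and fewer than $t$ of the events above occur. Then $Y\le t$.

If $\xi\le W'/2$, only those indices $y$ can contribute to either sum. As $\psi$ is $(1/W')$-Lipschitz, we get $|Y_\beta-Y|\le t\xi/W'$. If $\xi>W'/2$, then $|Y_\beta-Y|\le t\le2t\xi/W'$.

The excluded events contribute negligibly, because both estimators are polynomially bounded. Hence, for $\beta\ge n^{-O(1)}$,
$$\mathbb E(Y_\beta-Y)^2=O(\beta^2).\tag{10}$$

**Combining precisions.** Choose $h=O(L)$ so that $2^{-h}$ is a sufficiently small constant times $\eta$. For each $l\in[0..h]$, run $\lceil CL^3\eta^{-2}4^{-l}\rceil$ independent experiments, where $C$ is a large constant.

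At level $0$, average the values $Y_1$. At level $l\ge1$, each experiment keeps sketches of precisions $2^{-l}$ and $2^{-l+1}$ with the same variables $u_y$, and we average the differences $Y_{2^{-l}}-Y_{2^{-l+1}}$. Add the averages of all levels.

The expectation telescopes to $\mathbb EY_{2^{-h}}$. By (9) and (10), it lies within $\eta/16$ of $\|V\|^2/(2W'^2)$. One experiment at level $l$ has variance $O(L^24^{-l})$, so the total variance is $O(\eta^2/C)$. By Chebyshev's inequality, the result is within $\eta/8$ of $\|V\|^2/(2W'^2)$ with probability at least $3/4$. The number of counters is
$$\sum_{l=0}^h\lceil CL^3\eta^{-2}4^{-l}\rceil\cdot\tilde O(4^l)=\tilde O(\eta^{-2}).$$

**All expansions at once.** There are $n^{O(r)}$ expansions of size at most $r$, and $O(L)$ relevant values of $W'$. The median of $O(rL)$ independent repetitions is accurate for all of them w.h.p.

Given an expansion of weight $W>0$, choose the power of two $W'\in[W,2W)$ and multiply the median by $2W'^2$. The error is at most $\eta W^2$. If $W=0$, return zero.

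Finally, round the coefficients of the linear map to $O(L)$ bits. The map remains linear, and the resulting error is absorbed into $\xi$. Updates and estimates enumerate the polynomially many pairs $(J,y)$, using only the stored counters and seeds. ∎
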